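# Aversion to Power Makes Liquid Democracy Track the Truth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Grossi asked whether voters' attitudes towards power can repair the loss of accuracy caused by delegation. Seeking power, in their sense, cannot. We show that aversion to the power of one's representative can. If voters discount a representative's accuracy by a multiple of her power, then pure equilibria exist on every network, and none is appreciably less accurate than direct voting. On the approval networks of Kahng, Mackenzie and Procaccia, every such equilibrium has small error whenever *any* assignment of delegations has sufficiently small error. This yields a constant-factor approximation of the optimal error exponent. If votes can be split, a suitable level of aversion attains the asymptotically optimal exponent on every network. Without splitting and with unrestricted path lengths, we show that a comparable guarantee is NP-hard to achieve.

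## 1. Introduction

Delegation moves votes to better-informed voters, but it also concentrates them, which weakens the law of large numbers behind majority voting. Zhang and Grossi [1] introduced a delegation game with power-seeking agents. They closed by asking whether agents' attitudes towards power could undo this loss of decision quality. The best previous results on decision quality are the following.

- **Comparison with direct voting.** Kahng, Mackenzie and Procaccia [2] proved that no local mechanism both *does no harm* (asymptotically never loses to direct voting) and has *positive gain* (beats it on some large instances). Their non-local mechanism achieves both, for accuracies bounded away from 0 and 1, by capping weights at $o(\sqrt{\log n})$. Further positive results hold for random delegation models [3] and special classes of networks [4], with recent extensions to correlated votes [5].
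- **Comparison with the best delegations.** The optimal success probability is NP-hard to approximate within an additive $1/16$ [6], or within a polylogarithmic factor [7]. A factor $1/2$ is achievable under assumptions on accuracy or connectivity [7]. With split votes on a complete network, the optimal log-odds weights of [8] can be realised [9].
- **Equilibria.** When agents maximise only their representative's accuracy, an equilibrium can be a dictatorship [9].

To my knowledge, no earlier mechanism, even a centralised one, efficiently achieves small error on every approval network that permits small error. We obtain this guarantee in every pure equilibrium of a simple game.

## 2. Model and results

### Elections

There are $n$ agents on a directed network. Agent $i$ has accuracy $q_i$ and *bias* $b_i=2q_i-1$. The votes $X_i\in\{\pm1\}$ are independent with means $b_i$, and $+1$ is correct.

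In a *profile*, each agent either votes, and is called a *guru*, or delegates to an out-neighbour. In an acyclic profile, the chain of delegations from $i$ ends at a guru $g(i)$. Let $s_i$ be the number of chains containing $i$, including her own. The weight $w_i$ is $s_i$ for a guru and $0$ otherwise. With $\|\cdot\|$ the Euclidean norm, put

$$\operatorname{err}(w)=\Pr\Big[\sum_i w_iX_i\le0\Big],\qquad \mu(w)=\sum_i w_ib_i,\qquad z(w)=\frac{\mu(w)}{\|w\|}.$$

Hoeffding's inequality gives

$$\operatorname{err}(w)\le e^{-z(w)^2/2}\quad\text{if } z(w)\ge0. \tag{1}$$

The subscript $0$ refers to direct voting, where all weights are 1. Let $\mathrm{OPT}$ be the least error of an acyclic profile.

An instance is *$\eta$-bounded* if all $q_i\in[\eta,1-\eta]$. The positive constants $c,C$ depend only on $\eta$ and may change between occurrences.

The *height* $L$ is the largest number of vertices on a directed path. In the *approval networks* of [2], one may delegate only to someone more accurate by a fixed margin $\gamma$. Their height is at most $1+1/\gamma$, whatever their size.

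### The game

The *power* of a guru $g$ is $\pi_g(w)=w_g/\|w\|$. This is the correlation between her vote and the margin when votes are fair coin flips. Up to a constant factor, it is Penrose's normal approximation to her Banzhaf index.

Fix a level of aversion $\lambda\ge1$. In the game $\Gamma_\lambda$, an agent $i$ with guru $g$ has utility

$$u_i=b_g-\frac{\lambda}{s_i}\int_0^{s_i}\pi_g(w-te_g)\,dt=b_g-\lambda\,\frac{\|w\|-\|w-s_ie_g\|}{s_i},$$

where $e_g$ is a unit coordinate vector. So she discounts her guru's bias by her guru's power, averaged over the handover of her $s_i$ votes. In the *plain variant*, the utility is simply $b_g-\lambda\pi_g(w)$. In both games, an agent whose chain enters a cycle loses her vote and has utility $-\infty$.

Call a profile *$\lambda$-stable* if no agent can gain more than $\lambda/(2n)$ by deviating in $\Gamma_\lambda$, or if it is a pure Nash equilibrium of the plain variant. Stable profiles are acyclic, and they include all pure equilibria of both games.

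### Results

**Theorem 1.** *On every network:*

**(a)** *$\Gamma_\lambda$ has a pure Nash equilibrium. Starting from direct voting, any sequence of deviations that each gain more than $\lambda/(2n)$ has length at most $4n^2/\lambda$.*

*Every $\lambda$-stable profile has the following three properties.*

**(b) Dispersed power.** *We have $\pi_{\max}\le\max(8/\lambda,\,n^{-1/2})$ and $z\ge\min(z_0,\lambda/8)$.*

**(c) No harm.** *If the instance is $\eta$-bounded, or all $q_i\ge1/2$, then*

$$\operatorname{err}\le\operatorname{err}_0+C\big(1/\lambda+1/\sqrt n\big).$$

**(d) Near-optimality.** *If some acyclic profile has $z\ge2L\lambda$, then $\operatorname{err}\le e^{-\lambda^2/2}$. For $\eta$-bounded instances,*

$$\mathrm{OPT}\le e^{-CL^2\lambda^2}\quad\Longrightarrow\quad \operatorname{err}\le e^{-\lambda^2/2}.$$

**(e)** *At least one pure equilibrium of $\Gamma_\lambda$ satisfies (d) with $L$ replaced by 1.*

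Take $\lambda\to\infty$ with $\lambda=o(\sqrt n)$. Then (c) gives the do-no-harm property and (d) gives positive gain. For example, consider disjoint stars in which two leaves of accuracy $1/4$ point to a centre of accuracy $3/4$. Direct voting has error tending to 1, while every stable profile has error tending to 0. This does not contradict [2], because our agents see gurus' accuracies and weights and the global number $\|w\|$.

**Corollary 2.** *For $\eta$-bounded instances, a profile with error at most $2\,\mathrm{OPT}^{c/L^2}$ can be found in polynomial time.*

Next, allow agents to keep part of the weight they hold and divide the rest among their neighbours. A *split profile* gives each $i$ a probability vector $y_i$ on the agents reachable from her, herself included. Its weight vector is $w=\sum_i y_i$. The least error is now $\mathrm{OPT}_{\rm split}\le\mathrm{OPT}$.

Put $\ell_i=\frac12\ln\frac{q_i}{1-q_i}$. A split profile is a *Wardrop equilibrium at level $\lambda>0$* if each $y_i$ is supported on reachable agents $g$ that maximise $\ell_g-\lambda\pi_g(w)$.

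**Theorem 3.** *Take an $\eta$-bounded instance on any network, and let $E^*=\ln(1/\mathrm{OPT}_{\rm split})$. For each $\lambda>0$, Wardrop equilibria exist and share one weight vector $w(\lambda)$. For some $\lambda>0$,*

$$\operatorname{err}(w(\lambda))\le\exp\big(-E^*+C\sqrt{E^*}+C\big).$$

*Thus the error is $\mathrm{OPT}_{\rm split}^{\,1-o(1)}$ as $\mathrm{OPT}_{\rm split}\to0$.*

Without splitting, the dependence on $L$ in Corollary 2 cannot be removed unless P = NP.

**Theorem 4.** *For some $c>0$, it is NP-hard to distinguish $\frac14$-bounded instances with $\mathrm{OPT}\le n^{-c}$ from those with $\mathrm{OPT}\ge c$.*

Finally, power controls harm even outside equilibrium. Let $B_{\max}$ be the largest Banzhaf index in the gurus' weighted majority game.

**Theorem 5.** *In an $\eta$-bounded instance, suppose every delegation goes to an agent more accurate by at least $\gamma\in(0,1]$. Then*

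$$\operatorname{err}-\operatorname{err}_0\le\frac{14}{\eta\gamma}\,\pi_{\max}\le\frac{280}{\eta\gamma}\,B_{\max}.$$

*In particular, any weight cap of $o(\sqrt n)$ ensures vanishing harm. For every fixed $\kappa>0$, a cap of $\kappa\sqrt n$ does not.*

No fixed cap that ensures no harm can match Theorem 1(d). Take $m$ equal disjoint stars with leaves of accuracy $1/4$ and centres of accuracy $3/4$, and let $m$ grow slowly. Then $\mathrm{OPT}\le e^{-m/8}$, but small error requires weights of order $n/m\gg\sqrt n$.

## 3. Seeking power does not help

In [1], the weight of a coalition is the number of agents whose whole chain lies inside it. The index $\mathsf{DB}_i$ is the probability that $i$ swings a uniformly random coalition. Her utility is $\mathsf{DB}_i^{\alpha}\,q_{g(i)}$.

**Proposition 6.** *Let $n=2r+1\ge3$, with quota $r+1$. Take a star whose leaves have accuracy $a$ and point to a centre of accuracy $q$, where $1/2<a<q<1$. For every $\alpha\ge0$, delegation by all leaves is an equilibrium. If $q>2^\alpha a$, which is possible for every $\alpha<1$, it is the only equilibrium.*

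This equilibrium has error $1-q$, whereas direct voting has exponentially small error.

*Proof.* Let $\beta_m=\Pr[\mathrm{Bin}(m,\frac12)=r]$. Then $\beta_0=0$, and $\beta_m$ is nondecreasing for $m\le2r-1$.

Fix a leaf, and suppose $k$ other leaves delegate. Condition on whether the centre is in the coalition. The leaf's index is $\frac12\beta_{2r-1}$ if she delegates and $\frac12(\beta_{2r-1}+\beta_{2r-1-k})$ if she votes.

These are equal when all other leaves delegate, so she then prefers to delegate. In general, delegating keeps at least half of her index. It is therefore strictly dominant when $q>2^\alpha a$. ∎

## 4. Power bounds harm

For an acyclic profile, write $N=\|w\|$ and

$$\Delta=N^2-n=\sum_g w_g(w_g-1).$$

The importance of variance in delegation was stressed in [4]. The next lemma shows how much gain in the mean compensates for the added variance.

**Lemma 7.** *Suppose $\sum_i(1-b_i^2)\ge\eta n$ and $\mu-\mu_0\ge\Lambda\Delta/N$, where $\Lambda>0$. Then*

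$$\operatorname{err}\le\operatorname{err}_0+\frac{6\pi_{\max}}{\sqrt\eta}+\frac{16}{\eta\Lambda}.$$

*Proof.* Put $t=\eta\Lambda/16$. If $\mu\ge tN$, then $\operatorname{err}\le e^{-t^2/2}\le1/t$. If $\mu_0\le-t\sqrt n$, then similarly $\operatorname{err}_0\ge1-1/t$. In either case we are done.

Otherwise $-tN<\mu_0\le\mu<tN$. The hypothesis gives $\Delta<\eta N^2/8$, so $n>7N^2/8$.

Let $\sigma^2$ and $\sigma_0^2$ be the variances of the margin under the profile and under direct voting. Gurus of weight 1 contribute equally to both. Hence

$$|\sigma^2-\sigma_0^2|\le\sum_{w_g\ge2}w_g^2\le2\Delta<\eta N^2/4.$$

Both variances are therefore at least $\eta N^2/2$, and

$$\sigma_0\Big(\frac\mu\sigma-\frac{\mu_0}{\sigma_0}\Big)=\mu-\mu_0+\frac{\mu(\sigma_0^2-\sigma^2)}{\sigma(\sigma+\sigma_0)}\ge\frac{\Lambda\Delta}N-\frac{2t\Delta}{\eta N}\ge0.$$

So the normal approximation to $\operatorname{err}$ is at most the normal approximation to $\operatorname{err}_0$.

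For independent centred summands $\xi_i$ of total variance $\sigma^2$, the Berry–Esseen theorem bounds the approximation error by $\sum_i\mathbb E|\xi_i|^3/\sigma^3$ (see [10] for the constant). In both elections $|\xi_i|\le2w_{\max}$. Each approximation error is thus at most $2w_{\max}/\sqrt{\eta N^2/2}\le3\pi_{\max}/\sqrt\eta$. ∎

**Proof of Theorem 5.** Each delegator's guru has bias at least $2\gamma$ above her own. Summing over gurus,

$$\mu-\mu_0\ge2\gamma\sum_g(w_g-1)\ge2\gamma\Delta/w_{\max}.$$

Lemma 7 with $\Lambda=2\gamma/\pi_{\max}$ gives the first inequality. Since $N\ge\sqrt n$, a cap of $o(\sqrt n)$ forces $\pi_{\max}\to0$.

Next we show $B_{\max}\ge\pi_{\max}/20$. Bounds of this kind are known [11], and we include a short proof. Let $g$ have the largest weight $a$. Let $R=\sum_{h\ne g}w_h\varepsilon_h$, with independent fair signs $\varepsilon_h$, and let $\rho^2=\mathbb ER^2\le N^2$. Then

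$$B_g=\Pr[-a<R\le a]\ge\tfrac12\Pr[|R|\le a].$$

If $\rho\le a/\sqrt2$, Chebyshev's inequality gives $B_g\ge1/4$.

Otherwise, let $f$ be truncation to $[-a,a]$. We have $xf(x)\ge a|x|-a^2/4$. Also $\mathbb E|R|\ge\rho/\sqrt3$, by Hölder's inequality and $\mathbb ER^4\le3\rho^4$. Thus $\mathbb E[Rf(R)]\ge a\rho/5$. On the other hand, with $R_h=R-w_h\varepsilon_h$,

$$\begin{aligned}\mathbb E[Rf(R)]&=\sum_{h\ne g}\frac{w_h}2\,\mathbb E\big[f(R_h+w_h)-f(R_h-w_h)\big]\\&\le\sum_{h\neq g}w_h^2\Pr\big[|R_h|<a+w_h\big]\le2\rho^2\Pr[|R|\le a].\end{aligned}$$

The last step holds because, when $|R_h|<a+w_h$, some value of $\varepsilon_h$ gives $|R|\le a$. Hence $B_g\ge a/(20\rho)\ge\pi_{\max}/20$.

For sharpness, let $\lfloor\kappa\sqrt n\rfloor-1$ agents of accuracy $1/2$ delegate to one agent of accuracy $3/4$. Give everyone else bias $x/\sqrt n$. With $\Phi$ the normal distribution function, $\operatorname{err}_0\to\Phi(-x)$ and $\liminf\operatorname{err}\ge\frac14\Phi(\kappa-x)$. The second quantity is larger when $x$ is a sufficiently large constant. ∎

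## 5. The optimal error exponent

A profile can have tiny error and yet small $z$. We show that some other profile on the same network then has large $z$.

Assume $\eta$-boundedness, and define

$$\psi_i(x)=-\ln\mathbb Ee^{-xX_i}=\ln\cosh\ell_i-\ln\cosh(\ell_i-x).$$

This function is strictly concave, has derivative $\tanh(\ell_i-x)$, and tends to $-\infty$ as $x\to\infty$. For nonzero $w\ge0$, let

$$I(w)=\max_{\theta\ge0}\sum_i\psi_i(\theta w_i).$$

**Lemma 8.**

**(i)** *With $I=I(w)$, we have $I\le\ln(1/\operatorname{err}(w))\le I+C\sqrt I+C$.*

**(ii)** *Let $Z$ be the maximum of $\max(z,0)$ over acyclic profiles. Then*

$$Z^2/2\le\ln(1/\mathrm{OPT})\le C(1+Z^2).$$

*Proof.* The lower bounds are Chernoff's bound and (1). For the upper bounds we use Cramér's change of measure.

Let $\theta$ attain $I$. Put $S=\sum_iw_iX_i$, $x_i=\theta w_i$ and $m_i=\tanh(\ell_i-x_i)\le b_i$. Let $P$ be the true law, and let $Q$ be the product law with means $m_i$. Then $dP/dQ=e^{\theta S-I}$. Optimality of $\theta$ gives $\mathbb E_QS\le0$ and $\theta\,\mathbb E_QS=0$. In particular $\mathrm{KL}(Q\|P)=I$.

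Choose $x_0\ge1$, depending only on $\eta$, so that $x_i>x_0$ implies $m_i\le-1+\eta$. Call $i$ *heavy* if $x_i>x_0$ and *light* otherwise. Heavy agents satisfy $\eta\le b_i-m_i\le2$. Light agents satisfy $cx_i\le b_i-m_i\le x_i$.

Let $H$ count the heavy agents, and put

$$A=\sum_{i\text{ light}}w_i^2,\qquad D=\theta^2A+H.$$

By Pinsker's inequality and the $\chi^2$ bound, coordinate $i$ contributes between $(b_i-m_i)^2/2$ and $(b_i-m_i)^2/(1-b_i^2)$ to the divergence. Therefore

$$cD\le I\le CD,\qquad \operatorname{Var}_Q(\theta S)=\sum_i\frac{x_i^2}{\cosh^2(\ell_i-x_i)}\le CD. \tag{2}$$

**(i)** We first claim that $Q(S\le0)\ge c_1:=e^{-2/\eta}/16$. Write

$$S-\mathbb E_QS=2\sum_iw_i(Y_i-r_i),$$

where, under $Q$, the $Y_i$ are Bernoulli variables with means $r_i\le1-\eta$. Order the weights decreasingly. Let $k$ be the first index with $r_1+\dots+r_k\ge1$, or $k=n$ if there is none.

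Since $1-r_i\ge e^{-r_i/\eta}$, the event $Y_1=\dots=Y_k=0$ has probability at least $e^{-2/\eta}$. If $k=n$, this proves the claim. Otherwise, on this event the first $k$ terms $w_i(Y_i-r_i)$ sum to at most $-w_k$. Let $U$ be the sum of the remaining terms, and let $\rho^2$ be its variance. By independence, it suffices to show $Q(U\le w_k)\ge1/16$.

- If $\rho\le w_k$, Cantelli's inequality gives $Q(U\le w_k)\ge1/2$.
- If $\rho>w_k$, then $\mathbb E_QU^4\le3\rho^4+w_k^2\rho^2\le4\rho^4$. Hölder's inequality gives $\mathbb E_QU^-=\frac12\mathbb E_Q|U|\ge\rho/4$. Cauchy–Schwarz then gives $Q(U<0)\ge1/16$.

This proves the claim. By (2) and Chebyshev's inequality, $Q(\theta S<-C\sqrt I)\le c_1/2$ for large enough $C$. Hence

$$\operatorname{err}(w)=\mathbb E_Q\big[e^{\theta S-I}\mathbf 1_{S\le0}\big]\ge\tfrac12c_1e^{-I-C\sqrt I}.$$

**(ii)** Let $w$ come from an optimal profile. By (i), it suffices to prove $I\le CZ^2$. We may assume $\theta>0$, so that $\sum_gw_gm_g=0$.

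Let every member of a heavy guru's tree vote directly. This gives an acyclic profile with weights $w'$. If the dissolved trees contain $M$ agents, then $\|w'\|^2=A+M$. Every member $i$ of a heavy guru $g$'s tree has $b_i-m_g\ge\eta$. Hence

$$\mu(w')=\mu(w')-\sum_gw_gm_g\ge c(\theta A+M).$$

We have $H\le M$ and $H\le\theta M$. If $A>0$, some light guru has weight at least 1, so $\theta\le x_0$. Therefore

$$D\|w'\|^2=\theta^2A^2+\theta^2AM+HA+HM\le x_0(\theta A+M)^2.$$

With (2), this gives $I\le Cz(w')^2\le CZ^2$. ∎

## 6. Proof of Theorem 1

Existence follows from a weighted potential [12]. The comparison with the optimum sums deviation inequalities, as in price-of-anarchy arguments [13]. An agent need not be able to reach her optimal guru by deviating alone, so we chain the inequalities along the optimal paths.

### Existence and convergence

Consider an agent $j$ in an acyclic profile. Put $g=g(j)$, $s=s_j$ and $x=w-se_g$. A deviation that creates a cycle gives her utility $-\infty$. Any other deviation leaves $s$ and $x$ unchanged and produces $w'=x+se_h$, where $h$ is her new guru. In $\Gamma_\lambda$,

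$$s\,(u_j'-u_j)=F(w')-F(w),\qquad\text{where } F(w)=\mu(w)-\lambda\|w\|.$$

So an acyclic profile maximising $F$ is an equilibrium. Moreover $F\le n-\lambda\sqrt n$, while direct voting has $F\ge-n-\lambda\sqrt n$. Each deviation in (a) raises $F$ by more than $\lambda/(2n)$. This proves (a).

### Local conditions

Fix a stable profile. Put $N=\|w\|$, $p=\lambda/N$ and $v_j=b_{g(j)}-pw_{g(j)}$.

**Lemma 9.** *For every agent $j$:*

1. *$v_j\ge v_k-2ps_j$ for each arc $(j,k)$, and $v_j\ge b_j-2ps_j$.*
2. *$b_{g(j)}\ge b_j$. If $s_j\le w_{g(j)}/2$, then $b_{g(j)}-b_j\ge pw_{g(j)}/4$.*

*Proof.* Keep the notation $g,s,x$. The claim about $k$ is trivial if $g(k)=g$. The claims about $b_j$ are trivial if $j=g$.

In the remaining cases, $j$ can move her votes to $h=g(k)\ne g$, where $x_h=w_h$, or to $h=j\ne g$, where $x_h=0$. The new norm $N'$ satisfies $N^2-N'^2=2s(x_g-x_h)$. Part 1 amounts to

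$$v_j\ge b_h-px_h-2ps. \tag{3}$$

*The game $\Gamma_\lambda$.* We have $\lambda/(2n)\le p/2$ and $N-N'\ge(N^2-N'^2)/(2N)$. Stability therefore gives

$$b_g-b_h\ge\frac{\lambda(N-N')}s-\frac p2\ge p(x_g-x_h)-\frac p2.$$

Since $x_g=w_g-s$, this implies (3). For $h=j$ we have $x_g\ge1$, so $b_g-b_j\ge px_g/2$. This gives part 2.

*The plain variant.* Here $v_j\ge b_h-\lambda(x_h+s)/N'$. We have $x_h+s\le N'$ and $N-N'\le N-\|x\|\le s$. Thus

$$\frac{x_h+s}{N'}=\frac{x_h+s}N+\frac{x_h+s}{N'}\cdot\frac{N-N'}N\le\frac{x_h+2s}N,$$

which gives (3). For $h=j$ we have $N'^2/N^2\ge(s^2+x_g^2)/w_g^2$, and so

$$b_g-b_j\ge pw_g\Big(1-\frac s{\sqrt{s^2+x_g^2}}\Big).$$

The bracket is nonnegative. It is at least $1-1/\sqrt2>1/4$ when $s\le x_g$. ∎

### Parts (b) and (c)

A tree of weight $w_g\ge2$ has a leaf $j$ with $s_j=1$. Lemma 9 gives $2\ge b_g-b_j\ge\lambda\pi_g/4$. A guru of weight 1 has power at most $n^{-1/2}$. This bounds $\pi_{\max}$.

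Within one tree, the subtrees of size greater than $w_g/2$ are nested, so they have distinct sizes. At least $\lfloor w_g/2\rfloor\ge(w_g-1)/2$ members therefore have $s_j\le w_g/2$. Summing part 2 of Lemma 9 gives

$$\mu-\mu_0\ge\frac p8\sum_gw_g(w_g-1)=\frac\lambda8\cdot\frac\Delta N. \tag{4}$$

Since $\Delta/N\ge N-\sqrt n$,

$$\mu\ge z_0\sqrt n+\frac\lambda8(N-\sqrt n)\ge\min(z_0,\lambda/8)\,N.$$

This proves (b). For $\eta$-bounded instances, (c) follows from (b), (4) and Lemma 7 with $\Lambda=\lambda/8$.

Suppose instead that all $b_i\ge0$. If $\sum_i(1-b_i^2)\ge n/2$, use Lemma 7 with $\eta=1/2$. Otherwise $\mu_0\ge\sum_ib_i^2>n/2$, so $z_0>\sqrt n/2$. Then (b) and (1) give $\operatorname{err}\le2/\sqrt n+8/\lambda$.

### Parts (d) and (e)

Take any acyclic profile, and mark its quantities with a star. Apply part 1 of Lemma 9 along the starred chain of $i$, using its second inequality at the end of the chain. This gives

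$$v_i\ge b_{g^*(i)}-2p\sum_{j\text{ on the starred chain of }i}s_j.$$

Sum over $i$. The left side sums to $\mu-pN^2=\mu-\lambda N$, and agent $j$ lies on $s_j^*$ starred chains. So

$$\mu-\lambda N\ge\mu^*-2p\sum_js_js_j^*.$$

Every chain has at most $L$ vertices. Hence the $s_j$ in the tree of $g$ sum to at most $Lw_g$, and each is at most $w_g$. It follows that $\sum_js_j^2\le LN^2$, and likewise $\sum_j(s_j^*)^2\le L\|w^*\|^2$. By Cauchy–Schwarz,

$$\mu(w)-\lambda\|w\|\ \ge\ \mu(w^*)-2L\lambda\|w^*\|.$$

If $z(w^*)\ge2L\lambda$, then $z(w)\ge\lambda$, and (1) applies. By Lemma 8(ii), such a $w^*$ exists whenever $\mathrm{OPT}\le e^{-CL^2\lambda^2}$ with $C$ large enough. This proves (d).

A maximiser of $F$ satisfies $F(w)\ge\mu(w^*)-\lambda\|w^*\|$ on every network. The same reasoning proves (e). ∎

**Proof of Corollary 2.** Run the dynamics of (a) for $\lambda=1,\dots,n$, and return the profile with the largest $z$. Note that $Z\le\sqrt n$.

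If $Z\ge2L$, the run with $\lambda=\lfloor Z/(2L)\rfloor$ has $z\ge Z/(4L)$. If $Z<2L$, use $\operatorname{err}\le1$. In both cases

$$\operatorname{err}\le e^{1/8}\,e^{-Z^2/(32L^2)}.$$

Finally, Lemma 8(ii) gives $Z^2\ge c\ln(1/\mathrm{OPT})-1$. ∎

## 7. Proof of Theorem 3

Let $W$ be the polytope of weight vectors of split profiles. A split profile maximises a differentiable concave function of $w$ if and only if each $y_i$ is supported on reachable agents with the largest partial derivative.

The Wardrop equilibria are therefore exactly the maximisers of $\sum_g\ell_gw_g-\lambda\|w\|$ over $W$. This function is strictly concave on the hyperplane $\sum_gw_g=n$. Hence $w(\lambda)$ exists and is unique.

Let $I^*$ be the maximum of $\sum_g\psi_g(\theta w_g)$ over $\theta\ge0$ and $w\in W$. Applying Lemma 8(i) to an optimal split profile gives

$$I^*\ge E^*-C\sqrt{E^*}-C.$$

If $I^*=0$, the claimed bound is trivial. Otherwise, take a maximising pair $(\theta,w)$, which has $\theta>0$. Then $\operatorname{err}(w)\le e^{-I^*}$.

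For this $\theta$, the partial derivative in $w_g$ is $\theta\tanh(\ell_g-\theta w_g)$. Since $\tanh$ is strictly increasing, each $y_i$ is supported on reachable maximisers of

$$\ell_g-\theta w_g=\ell_g-\theta\|w\|\,\pi_g(w).$$

Thus $w=w(\lambda)$ for $\lambda=\theta\|w\|$. ∎

## 8. Proof of Theorem 4

It is NP-complete to decide whether a digraph $G$ with distinct vertices $x,y,x',y'$ has vertex-disjoint paths from $x$ to $y$ and from $x'$ to $y'$ [14]. We reduce from this problem. It also underlies the hardness of confluent flow, which Gölz et al. [15] connected to minimising the largest voting weight.

### Construction

Let $K=2^R$ be the least power of two with $K\ge\max(|V(G)|,16)$. Put $k=K^3$ and $M=K^4$. For each $r=1,\dots,R$, build a separate *track* with stages $0,\dots,m$, where $m=m_r=2^rK$.

- Stage 0 consists of $M$ *followers*, each with a single arc to $x_1$.
- Stage $j\ge1$ consists of a copy of $G$ with terminals $x_j,y_j,x_j',y_j'$, together with $k$ followers, each with a single arc to $x_j'$.
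- For $1\le j<m$, there is an arc from $y_j$ to $x_{j+1}$.
- Agent $y_j'$ has bias $j/(4m)$, and $y_m$ has bias $1/4$. All others have bias $-1/2$.

Since $2K\le m\le K^2$, the copies of $G$ in a track contain at most $k$ vertices in total. The whole track has at most $2mk$ agents.

Give each agent $i$ of stage $j$ the *reference value* $a_i=j/(4m)$. Add isolated agents with $a_i=b_i\in[-1/2,0]$ so that all reference values sum to $-Rk/2$. At most $RK^5+Rk+1$ are needed, so $n\le K^6$. The instance is $\frac14$-bounded.

Call $b_{g(i)}-a_i$ the *excess* of $i$. Then $\mu$ equals the total excess minus $Rk/2$.

### If the disjoint paths exist

In each track, route stage 0 along the $x$–$y$ paths to $y_m$. Route the followers of each stage $j\ge1$ along the other path to $y_j'$. All remaining agents vote.

Each track has excess at least $M/4-k$, so $\mu\ge RM/8$. Each track contributes at most

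$$(M+k)^2+m(2k)^2+k\le9M^2$$

to $\|w\|^2$. Including the isolated agents, $\|w\|^2\le10RM^2$. Hence $z^2\ge R/640$, and $\mathrm{OPT}\le e^{-R/1280}\le n^{-c}$.

### If they do not exist

Take any acyclic profile, with norm $N$, and fix a track. Consider a delegation tree $T$ of weight $w_T$. Suppose its guru is in stage $j$ and its earliest member is in stage $j-d_T$. Each member has excess at most $d_T/(4m)$.

Say that $T$ *crosses* the stages strictly between these two. In every crossed stage, $T$ contains a path from that stage's $x$ to its $y$. In particular, each stage is crossed by at most one tree.

Consider a follower of a crossed stage who is not in $T$. Her chain avoids $T$, so it cannot leave the stage. It cannot reach that stage's $y'$ either, since this would give two disjoint paths. Her guru therefore has bias $-1/2$, and her excess is at most $-1/2$.

Let $f_T$ count these followers over all stages crossed by $T$. Then $k(d_T-1)\le w_T+f_T$. The excess of the track is at most

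$$\begin{aligned}\sum_T\Big(\frac{w_Td_T}{4m}-\frac{f_T}2\Big)&\le\sum_T\Big(\frac{w_T}{4m}+\frac{w_T^2}{4mk}+f_T\Big(\frac{w_T}{4mk}-\frac12\Big)\Big)\\&\le\frac k2+\min\Big(\frac{N^2}{4mk},\ mk\Big).\end{aligned}$$

The last step uses $\sum_Tw_T\le2mk$ and $\sum_Tw_T^2\le N^2$. Summing over tracks,

$$\mu\le\sum_{r=1}^R\min\Big(\frac{N^2}{4m_rk},\ m_rk\Big)\le2N.$$

Indeed, the $m_r$ double at each step. The terms with $m_rk\le N/2$ sum to at most $N$, and so do the others.

Thus $Z\le2$, and Lemma 8(ii) gives $\mathrm{OPT}\ge c$. ∎

## 9. Scope

As in [1], agents are assumed to know the accuracies of the available gurus. The utility can be read as an attitude of voters or as a score by which a platform recommends delegates. We make no empirical claim that voters hold this attitude.

Theorem 1 concerns pure profiles, and its parameter $\lambda$ is a confidence target that can be fixed without knowing the network. The best $\lambda$ in Theorem 3 depends on the instance. The optimal dependence on $L$ in Theorem 1(d) remains open.

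## References

1. Y. Zhang, D. Grossi. Power in liquid democracy. AAAI 2021. arXiv:2010.07070.
2. A. Kahng, S. Mackenzie, A. Procaccia. Liquid democracy: an algorithmic perspective. *JAIR* 70 (2021), 1223–1252.
3. D. Halpern, J. Halpern, A. Jadbabaie, E. Mossel, A. Procaccia, M. Revel. In defense of liquid democracy. EC 2023. See also arXiv:2107.11868.
4. K. Chatterjee, S. Gilbert, S. Schmid, J. Svoboda, M. Yeo. When is liquid democracy possible? On the manipulation of variance. PODC 2025, 241–251.
5. S. Gilbert, S. Schmid, S. Schnell, J. Svoboda, M. Yeo. Liquid democracy under vote correlation. arXiv:2608.16738.
6. I. Caragiannis, E. Micha. A contribution to the critique of liquid democracy. IJCAI 2019.
7. R. Becker, G. D'Angelo, E. Delfaraz, H. Gilbert. When can liquid democracy unveil the truth? arXiv:2104.01828.
8. S. Nitzan, J. Paroush. Optimal decision rules in uncertain dichotomous choice situations. *International Economic Review* 23 (1982).
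9. Y. Zhang, D. Grossi. Tracking truth by weighting proxies in liquid democracy. AAMAS 2022. arXiv:2103.09081.
10. I. Shevtsova. An improvement of convergence rate estimates in the Lyapunov theorem. *Doklady Mathematics* 82 (2010).
11. K. Matulef, R. O'Donnell, R. Rubinfeld, R. Servedio. Testing halfspaces. *SIAM Journal on Computing* 39 (2010).
12. D. Monderer, L. Shapley. Potential games. *Games and Economic Behavior* 14 (1996).
13. T. Roughgarden. Intrinsic robustness of the price of anarchy. *JACM* 62 (2015).
14. S. Fortune, J. Hopcroft, J. Wyllie. The directed subgraph homeomorphism problem. *Theoretical Computer Science* 10 (1980).
15. P. Gölz, A. Kahng, S. Mackenzie, A. Procaccia. The fluid mechanics of liquid democracy. *ACM TEAC* 9 (2021). arXiv:1808.01906.
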